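\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact decay laws and permanent population trapping in a chirped reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the model of Linington and Garraway, in which a two-level atom couples with strength $D$ to modes that sweep at a rate $\chi$ through a fixed Lorentzian envelope of half-width $\gamma$. The solution holds for all couplings and chirp rates. At strong coupling we show that the known Markovian decay rate, derived for $\chi\gg D^2$, remains valid down to $\chi\sim(\gamma^2D^4)^{1/3}$. This exponent is sharp, and we find the rate that applies at slower chirps. The atom can be emptied in a time of order $1/D$, which is the best possible order, and this happens only for $\chi$ of order $\gamma D$. We also determine all parameters at which population is trapped permanently. A resonant atom performs undamped Rabi oscillations at one infinite sequence of points $(\chi_n,D_n)$, and decays completely everywhere else.
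\end{abstract}

\maketitle

\section{Introduction}

Spontaneous emission can be controlled by shaping the spectrum of the surrounding field \cite{Purcell} or by modulating the coupling to it \cite{KK}. Linington and Garraway \cite{LG} proposed a third method: the envelope of the couplings is held fixed while the individual modes are swept through it. For a linear chirp and a Lorentzian envelope they used the Markov approximation to obtain the decay rate
\begin{equation}
\Gamma_\infty=\frac{D^2\gamma}{\pi\chi}\left|K_0\!\left(\frac{i\gamma^2}{4\chi}\right)\right|^2 ,
\label{LGrate}
\end{equation}
for weak coupling or for $\chi\gg D^2$. They treated slow chirps perturbatively. In between they had only simulations, one of which showed very stable Rabi oscillations at $D=8\gamma$, $\chi=8.4\gamma^2$. Their later study of periodic modulation \cite{LG2} also relies on the Markov approximation for its analytic results.

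Several related static problems are well understood. The decay of one level into a continuum was solved by Friedrichs and Fano \cite{FF}, and uniform error bounds for exponential decay are known at small coupling (see, e.g., Ref.~\cite{CJN}). A zero of the spectral density can support a bound state in the continuum \cite{Longhi}, and two such states produce persistent oscillations of a giant atom \cite{Guo}. Emitters coupled to a continuum or lattice under a uniform force have also been studied \cite{HR,DB,Pinto}. To our knowledge, however, the chirped model has not been solved, and it has not been decided whether its trapping can be permanent.

Here we map the chirped reservoir exactly onto a static one and analyse the resulting spectral density. We obtain three results beyond those of Ref.~\cite{LG}. The first is an explicit error bound for the rate (\ref{LGrate}), with its sharp range of validity and the law that replaces it outside that range [equations (\ref{bound}) and (\ref{law})]. The second is the optimal scale of the chirp for extracting the excitation [equation (\ref{optimal})]. The resulting speed-up is linear in $D/\gamma$, whereas chirps $\chi\gtrsim D^2$ give at most order $\ln^2(D/\gamma)$. The third is a complete classification of permanent trapping [equations (\ref{trap})--(\ref{large})].

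Section \ref{model} defines the model and section \ref{static} solves it. The three results are derived in section \ref{results}. In section \ref{conclusion} we compare with the published simulation and estimate the experimental parameters.

\section{Chirped Reservoir Model}
\label{model}

In the rotating wave approximation, with $\hbar=1$, the Hamiltonian is
\begin{align}
\hat H(t)={}&(\omega_c+\delta)\hat\sigma^+\hat\sigma^-+\int d\omega\,(\omega+\chi t)\,\hat b_\omega^\dagger\hat b_\omega
+D\int d\omega\,g(\omega+\chi t-\omega_c)\,(\hat\sigma^-\hat b_\omega^\dagger+\hat\sigma^+\hat b_\omega),\\
g(x)={}&\left[\frac{\gamma/\pi}{\gamma^2+x^2}\right]^{1/2}.
\end{align}
Integrals without limits run over the real line, and $D,\chi>0$. For $\delta=0$ this is the continuum model of Ref.~\cite{LG}. We also allow a detuning $\delta$ of the atom from the centre $\omega_c$ of the envelope. The atom is initially excited and the field is empty. We set $\gamma=1$ except where it is shown explicitly.

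Let $c(t)$ be the excited-state amplitude in a frame rotating at $\omega_c$. We label the one-photon amplitude $\phi(x,t)$ by the \emph{instantaneous} detuning $x=\omega+\chi t-\omega_c$ of each mode. The Schr\"odinger equation then has constant coefficients:
\begin{equation}
i\dot c=\delta c+D\int g\phi\,dx,\qquad
i\partial_t\phi=(x-i\chi\partial_x)\phi+Dgc .
\label{eom}
\end{equation}
For $\delta=0$, eliminating $\phi$ gives the equation studied in Ref.~\cite{LG},
\begin{equation}
\dot c(t)=-D^2\int_0^t\mathcal K(\tau)c(t-\tau)\,d\tau,\qquad
\mathcal K(\tau)=\int e^{-ix\tau}g(x+\chi\tau/2)\,g(x-\chi\tau/2)\,dx .
\label{volterra}
\end{equation}

Since $\|g\|_2=1$, equation (\ref{eom}) implies $\big|d|c|/dt\big|\le D\sqrt{1-|c|^2}$. This gives the familiar speed limit
\begin{equation}
|c(t)|\ge\cos Dt,\qquad 0\le t\le\pi/2D .
\label{speed}
\end{equation}
The same argument applies to any manipulation of the modes that keeps the total coupling $D$ fixed.

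\section{The Equivalent Static Reservoir}
\label{static}

\subsection{Exact Solution}

As for a particle in a uniform field \cite{AH}, the operator $x-i\chi\partial_x$ is diagonalised by a phase factor followed by a Fourier transform. Its complete orthonormal set of generalised eigenfunctions is $u_E(x)=(2\pi\chi)^{-1/2}e^{-i(x-E)^2/2\chi}$, with real eigenvalues $E$. Equation (\ref{eom}) therefore describes an atom in a \emph{static} reservoir of spectral density $D^2j(E)$, where $j(E)=|\langle u_E|g\rangle|^2$. In particular $\int j\,dE=1$ and $\mathcal K(\tau)=\int j(E)e^{-iE\tau}dE$.

We will use the variables
\begin{equation}
\epsilon=\frac1{2\chi},\qquad \theta=\frac{E^2}{2\chi},\qquad k=\frac{|E|}{\chi}=2\sqrt{\epsilon\theta}.
\end{equation}
Insert $g(x)=\pi^{-1}\int_0^\infty\alpha^{-1/2}e^{-\alpha(1+x^2)}d\alpha$ into $\langle u_E|g\rangle$, perform the Gaussian integral over $x$, and put $\alpha=\epsilon v$. The result is
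\begin{equation}
j(E)=\frac{\epsilon}{\pi^2}|f|^2,\qquad
f(\theta,\epsilon)=\int_0^\infty\frac{e^{-\epsilon v-\theta/(v-i)}}{\sqrt{v}\,\sqrt{v-i}}\,dv ,
\label{f}
\end{equation}
with principal square roots. To justify the interchange, cut off small $\alpha$; the truncated couplings converge to $g$ in $L^2$. The function $f$ is entire in $\theta$, so $j$ is even and real-analytic.

The solution now follows by the Friedrichs--Fano method \cite{FF}. The atomic element of the resolvent is $G(\zeta)=[\zeta-\delta-D^2\Sigma(\zeta)]^{-1}$, where $\Sigma(\zeta)=\int j(E')(\zeta-E')^{-1}dE'$. Because $j$ is analytic, $\Sigma$ continues analytically across the real axis from above, where it equals $\Lambda-i\pi j$ with
\begin{equation}
\Lambda(E)={\rm P}\!\!\int\frac{j(E')}{E-E'}\,dE' .
\end{equation}
Thus $G$ is meromorphic near the real axis, and the spectral measure consists of a density together with point masses at the real poles. These poles are the solutions $E_b$ of
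\begin{equation}
j(E_b)=0,\qquad E_b-\delta=D^2\Lambda(E_b).
\label{poles}
\end{equation}
Writing $M(E_b)=-\Sigma'(E_b)=\int j(E')(E_b-E')^{-2}dE'$, we have for all $D$, $\chi$, $\delta$ and $t$
\begin{equation}
c(t)=\sum_b\frac{e^{-iE_bt}}{1+D^2M(E_b)}+\int p(E)e^{-iEt}dE,\qquad
p=\frac{D^2j}{(E-\delta-D^2\Lambda)^2+\pi^2D^4j^2}.
\label{exact}
\end{equation}
The integral tends to zero as $t\to\infty$ by the Riemann--Lebesgue lemma. Population is therefore trapped if and only if equations (\ref{poles}) have a solution.

At $E=0$, equation (\ref{f}) gives $f=e^{-i\epsilon/2}K_0(-i\epsilon/2)$, so that $\Gamma_\infty=2\pi D^2j(0)$. The rate (\ref{LGrate}) is thus the golden-rule rate of the equivalent reservoir.

\subsection{Structure of the Spectral Density}

Substitute $w=1/(v-i)$ in equation (\ref{f}). Then $f=e^{-i\epsilon}\int_0^ie^{-\theta w-\epsilon/w}(1+iw)^{-1/2}dw/w$, taken along the right half of the circle $|w-i/2|=1/2$. For $\theta>0$ we deform this path into the half-lines from $0$ to $\infty$ and from $i+\infty$ to $i$. This gives
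\begin{align}
f&=e^{-i\epsilon}P+e^{i(\pi/4-\theta)}Q,\label{split}\\
P&=\int_0^\infty\frac{e^{-\theta w-\epsilon/w}}{\sqrt{1+iw}}\,\frac{dw}{w},\qquad
Q=\int_0^\infty e^{-\theta u}\psi(u)\frac{du}{\sqrt u},\qquad
\psi(u)=\frac{e^{-\epsilon u/(1-iu)}}{1-iu}.
\end{align}
Physically, $P$ represents emission near the centre of the envelope and $Q$ represents emission in its wing, at $x\approx E$. The chirp carries a mode from one place to the other in a time $|E|/\chi$, so the two amplitudes interfere.

To estimate them we introduce the moments
\begin{equation}
m_l=\int_0^\infty w^{l-1}e^{-\theta w-\epsilon/w}dw=2(\epsilon/\theta)^{l/2}K_l(k).
\end{equation}
Note that $m_0=2K_0(k)$ and $m_1\le1/\theta$. Since $|\psi|\le1$ and $|(1+iw)^{-1/2}-1|\le w/2$,
\begin{equation}
|P|\le m_0,\qquad|P-m_0|\le\frac{m_1}2,\qquad|Q|\le\sqrt{\frac\pi\theta},\qquad
|\partial_\theta Q|,\ |\partial_\epsilon Q|\le\frac1{2\theta}\sqrt{\frac\pi\theta}.
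\label{basic}
\end{equation}
Equations (\ref{f}) and (\ref{split}) also give
\begin{equation}
|f|\le F\equiv2+\ln(1+2\chi),\qquad
|\partial_\theta f|\le\min\left\{3,\ m_1+\sqrt{\frac\pi\theta}\Big(1+\frac1{2\theta}\Big)\right\}.
\label{fbounds}
\end{equation}
For the bounds $F$ and $3$ we split the integral (\ref{f}) at $v=1$ and used $\int_1^\infty e^{-\epsilon v}dv/v\le\ln(1+1/\epsilon)$ \cite{DLMF}.

Now let $\chi\ge5$. For $\theta\ge1$, equation (\ref{basic}) shows that $\big||f|-2K_0(k)\big|\le3\theta^{-1/2}$. For $\theta\le1$, equation (\ref{fbounds}) and the value of $f$ at $\theta=0$ show that $|f|=\ln\chi+O(1)$. We also have $k^2=2\theta/\chi$ and $K_0(k)=\ln_+(1/k)+O(1)$, where $\ln_+=\max(\ln,0)$. Hence, uniformly in $E$ and $\chi\ge5$,
\begin{equation}
|f|=\min\{\ln\chi,\ 2\ln_+(1/k)\}+O(1).
\label{plateau}
\end{equation}

The same estimates bound $|f|-2K_0(k)$ by $O(1+|\ln\theta|)$ for $\theta\le1$. The integrals over $k$ of its second and fourth powers are therefore $O(\chi^{-1/2})$. By the Cauchy--Schwarz inequality,
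\begin{equation}
\chi\,j(\chi s)\longrightarrow\sigma(s)\equiv\frac2{\pi^2}K_0(|s|)^2\qquad(\chi\to\infty)
\label{sigma}
\end{equation}
in both $L^1(ds)$ and $L^2(ds)$, with an $L^1$ error of $O(\chi^{-1/4})$.

A fast chirp thus produces two frequency scales. The equivalent reservoir has an overall width $\chi/\gamma$, but its logarithmic peak is flat only over the smaller width $\sqrt\chi$.

\section{Results for a chirped reservoir}
\label{results}

We take $\delta=0$ until section \ref{weak}.

\subsection{Strong Coupling}

We will use Scheff\'e's lemma in the following form. Suppose that the absolutely continuous parts $p_i$ of a sequence of probability measures converge, locally in measure, to a density $p_*$ of total mass one. Then $\int\max(p_*-p_i,0)\to0$ by dominated convergence. The measures consequently converge in total variation, and their Fourier transforms converge uniformly in time.

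\subsubsection{High Chirp Rates}

We first show that, for every $D$ and $\chi$,
\begin{equation}
\sup_{t\ge0}\left|c(t)-e^{-\Gamma_\infty t/2}\right|\le
\frac{5D^2\gamma}{\chi^{3/2}}\left[2+\ln\!\left(1+\frac{2\chi}{\gamma^2}\right)\right]^{5/4}.
\label{bound}
\end{equation}

Define $R(t)=\Gamma_\infty/2-D^2\int_0^t\mathcal K(\tau)d\tau$, and let $*$ denote convolution on $[0,t]$. Equation (\ref{volterra}) becomes $\dot c=-\Gamma_\infty c/2+d(R*c)/dt$. Its solution satisfies
\begin{equation}
c-e^{-\Gamma_\infty t/2}=R*c-\tfrac12\Gamma_\infty\,e^{-\Gamma_\infty t/2}*R*c .
\end{equation}
Since $|c|\le1$, the left side of (\ref{bound}) is at most $2\int_0^\infty|R|\,dt$.

Put $z=\sqrt\epsilon\,E$, $N(z)=|f(z^2,\epsilon)|^2$ and $q(z)=[N(z)-N(0)]/z$. Then
\begin{equation}
R(t)=-D^2\int[j(E)-j(0)]\frac{\sin Et}{E}\,dE=-\frac{D^2\epsilon}{\pi^2}\int q(z)\sin\!\big(zt/\sqrt\epsilon\big)\,dz .
\end{equation}
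Use the first derivative bound in (\ref{fbounds}) for $|z|\le7/6$ and the second for $|z|>7/6$. This gives $|df/dz|\le7\min(|z|,1)$, and hence
\begin{equation}
|q|\le\min(14F,\ F^2/|z|),\qquad|q'|\le28F\min(1,\ 1/|z|).
\end{equation}
It follows that $\|q\|_2^2\le56F^3$ and $\|q'\|_2\le56F$. Carlson's inequality for $\tilde q(s)=\int q(z)e^{-izs}dz$ reads $\|\tilde q\|_1\le2\pi(\|q\|_2\|q'\|_2)^{1/2}$. Therefore
\begin{equation}
2\int_0^\infty|R|\,dt=\frac{D^2\epsilon^{3/2}}{\pi^2}\|\tilde q\|_1\le\frac{56^{3/4}}{\sqrt2\,\pi}\,\frac{D^2F^{5/4}}{\chi^{3/2}} .
\end{equation}
The numerical factor is less than $5$, which proves (\ref{bound}).

The decay remains exponential at still slower chirps, but its rate changes. Along any sequence of parameters with $\chi/\gamma^2\to\infty$ and $\chi/\gamma D\to\infty$, we claim that
\begin{equation}
\sup_{t\ge0}\left|c(t)-e^{-\Gamma t/2}\right|\to0,\qquad
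\Gamma=\frac{D^2\gamma}{\pi\chi}\,\ell^2,\qquad
\ell=\min\left\{\ln\frac{\chi}{\gamma^2},\ 4\ln\frac{\chi}{\gamma D}\right\}.
\label{law}
\end{equation}

To prove this, set $E=\Gamma y$ and $h(y)=2\pi D^2j(\Gamma y)/\Gamma=|f|^2/\ell^2$. Equation (\ref{exact}) gives
\begin{equation}
\Gamma p(\Gamma y)=\frac{h/2\pi}{(y-\lambda)^2+h^2/4},\qquad
\lambda(y)=\frac1{2\pi}{\rm P}\!\!\int\frac{h(y')-1}{y-y'}\,dy' ,
\end{equation}
where the integral is taken symmetrically at infinity. Here $k=(D/\chi)^2\ell^2|y|/\pi$, so equation (\ref{plateau}) yields
\begin{equation}
\big||f|-\ell\big|\le4\ln\ell+2\big|\ln|y|\big|+O(1).
\end{equation}
As $\ell\to\infty$, it follows that $|h-1|\le o(1)(1+\ln^2|y|)$, uniformly in $y$.

Fix an interval $|y|\le y_0$. The contribution to $\lambda$ from $|y'|\le2y_0$ tends to zero in $L^2$, because the Hilbert transform is bounded on $L^2$. In the remaining integral, evenness of $h$ allows us to replace the kernel by $y/(y^2-y'^2)$, so this part tends to zero uniformly. Thus $\Gamma p(\Gamma y)$ converges locally in measure to the Lorentzian $[2\pi(y^2+1/4)]^{-1}$. Scheff\'e's lemma gives (\ref{law}).

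In the same limit $\Gamma_\infty\sim D^2\ln^2\chi/\pi\chi$. The rate (\ref{LGrate}) is therefore asymptotically correct if and only if $\ell/\ln\chi\to1$. For $\chi/\gamma^2=(D/\gamma)^\mu$ and $D/\gamma\to\infty$ we find
\begin{equation}
\frac{\Gamma}{\Gamma_\infty}\longrightarrow
\begin{cases}1,&\mu\ge4/3,\\[2pt] 16(1-1/\mu)^2,&1<\mu<4/3.\end{cases}
\label{ratio}
\end{equation}
The threshold exponent $2$ of Ref.~\cite{LG} is lowered to $4/3$ and cannot be lowered further. Below it, the emission line is wider than the flat part of the peak of $j$.

\subsubsection{Intermediate Chirp Rates}

Next let $D\to\infty$ with $\chi/D\to\nu\in(0,\infty)$. By (\ref{sigma}), $Dj(Dy)$ converges in $L^2$ to $j_\nu(y)=\sigma(y/\nu)/\nu$. Its Hilbert transform $D\Lambda(Dy)$ then converges in $L^2$ to the corresponding function $\Lambda_\nu(y)$. Hence, locally in measure,
\begin{equation}
Dp(Dy)\longrightarrow p_\nu(y)=\frac{j_\nu}{(y-\Lambda_\nu)^2+\pi^2j_\nu^2}.
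\end{equation}

This is the line shape of an atom coupled to the spectral density $j_\nu$, which has a positive lower bound on every bounded interval. The resolvent element of that atom is consequently locally bounded up to the real axis. Its spectral measure has no singular part, so $\int p_\nu\,dy=1$. Scheff\'e's lemma now gives
\begin{equation}
\sup_{s\ge0}|c(s/D)-c_\nu(s)|\to0,\qquad c_\nu(s)=\int p_\nu(y)e^{-iys}dy ,
\label{scaling}
\end{equation}
and $c_\nu(s)\to0$ as $s\to\infty$. The decay is complete on the time scale $1/D$.

\subsubsection{Low Chirp Rates and the Optimal Chirp}

Finally let $D\to\infty$ with $\chi/D\to0$. For $\tau=s/D$ with $s$ bounded, both $\tau$ and $\chi\tau$ tend to zero, so $\mathcal K(\tau)\to1$ uniformly. Gronwall's inequality applied to (\ref{volterra}) gives $c(s/D)\to\cos s$ on bounded intervals.

To compare the three regimes, fix $0<\eta<1$ and define the extraction time
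\begin{equation}
T_\eta=\sup\{t:\ |c(t)|^2\ge\eta\},
\end{equation}
after which the population never returns to $\eta$. Equation (\ref{speed}) gives $DT_\eta\ge\arccos\sqrt\eta$ for every protocol.

At low chirp, any fixed number of Rabi revivals eventually exceeds $\eta$, so $DT_\eta\to\infty$. At high chirp, equation (\ref{law}) gives $T_\eta\sim\ln(1/\eta)/\Gamma$. Since $\Gamma/D\le(16D/\pi\chi)\ln^2(\chi/D)\to0$, again $DT_\eta\to\infty$. At intermediate chirp, equation (\ref{scaling}) shows that $DT_\eta$ is eventually bounded. Every sequence of parameters has a subsequence in one of these regimes. Thus, as $D/\gamma\to\infty$,
\begin{equation}
T_\eta=O(1/D)\quad\Longleftrightarrow\quad\frac{\chi}{\gamma D}\ \text{stays bounded away from $0$ and $\infty$}.
\label{optimal}
\end{equation}
A linear chirp therefore reaches the speed limit to within a factor independent of $D/\gamma$. Without a chirp, $T_\eta$ is of order $1/\gamma$.

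\subsection{Permanent Trapping}
\label{trapping}

We now solve equations (\ref{poles}) over the whole parameter plane. We will show that $j$ has real zeros only at the chirp rates of one infinite sequence $5\gamma^2<\chi_0<\chi_1<\cdots$, with $\chi_0<11\gamma^2$. At $\chi=\chi_n$ it has exactly two zeros, $\pm E_n$. For each $n$ there is exactly one coupling $D_n$ at which the resonant atom is trapped. As $t\to\infty$,
\begin{equation}
c(t)=\begin{cases}Z_n\cos E_nt+o(1),&(\chi,D)=(\chi_n,D_n),\\[2pt] o(1),&\text{otherwise},\end{cases}
\label{trap}
\end{equation}
where $Z_n>0$ is the total probability in the two bound states. For every $n\ge0$,
\begin{equation}
0<\frac{E_n^2}{2\chi_n}-\Big(2n+\frac54\Big)\pi<0.44 ,
\label{quant}
\end{equation}
and as $n\to\infty$,
\begin{equation}
\chi_n\sim\frac{16\pi n}{\ln^2n}\,\gamma^2,\qquad
D_n\sim E_n\sim\frac{8\pi n}{\ln n}\,\gamma,\qquad
\frac1{Z_n}=1+\frac{\gamma E_n}{\chi_n}+o(1).
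\label{large}
\end{equation}

The proof uses the following bounds on $K_0$ and on $\kappa=kK_1(k)/K_0(k)$:
\begin{equation}
\sqrt{\frac{\pi}{2k+1/2}}\le e^kK_0(k)\le\sqrt{\frac\pi{2k}},\qquad
k+\frac{k}{2k+1/2}\le\kappa\le k+\frac12 .
\label{bessel}
\end{equation}
The first pair follows from $e^kK_0(k)=\int_0^\infty e^{-v}[v(2k+v)]^{-1/2}dv$ and Jensen's inequality. Differentiation gives $\kappa=k+\langle k/(2k+v)\rangle$, where the average is weighted by the same integrand. Since $\langle v\rangle\le1/2$, Jensen's inequality also gives the second pair.

\subsubsection{Regions Without Zeros}

First let $\theta\le3.8$. With $v=\cot\beta$ and $0<\beta<\pi/2$, the integrand of (\ref{f}) has phase $\Phi(\beta)=\beta/2-\theta\sin^2\beta$. For $d=\beta_2-\beta_1>0$,
\begin{equation}
-\frac\pi4\le\Phi(\beta_1)-\Phi(\beta_2)\le\theta\sin d-\frac d2
\le\theta\sin d+\frac\pi4(\cos d-1)\le\sqrt{\theta^2+\frac{\pi^2}{16}}-\frac\pi4<\pi .
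\end{equation}
The integrand stays in a sector of opening less than $\pi$, so $f\ne0$ for every $\epsilon$.

Next let $\theta\ge3.8$, and put $s=\epsilon u/(1+u^2)$. The exponents $\epsilon u/(1-iu)$ and $\epsilon u$ both have real part at least $s$, and their difference has modulus $\epsilon u^2/|1-iu|$. Hence
\begin{equation}
|\psi(u)-e^{-\epsilon u}|\le u\,(e^{-\epsilon u}+se^{-s}).
\end{equation}
We integrate this against $e^{-\theta u}u^{-1/2}$. In the second term we use $\sqrt{\theta+\epsilon}\le\sqrt\theta+\sqrt\epsilon$, together with $se^{-s}\le1/e$ and
\[
\sqrt{\epsilon u}\,se^{-s}=\sqrt{1+u^2}\,s^{3/2}e^{-s}\le0.41(1+u^2/2).
\]
The result is
\begin{equation}
\left|Q\sqrt{\frac{\theta+\epsilon}\pi}-1\right|\le\frac1\theta\left[\frac12+\frac1{2e}+\frac{0.41}{\sqrt\pi}\Big(1+\frac1{\theta^2}\Big)\right]<\frac14 .
\end{equation}
Since $|P|\le\sqrt{2\pi/k}\,e^{-k}$, the inequality $|P|\ge|Q|$ requires
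\begin{equation}
ke^{2k}\le\tfrac{32}9(\theta+\epsilon).
\label{necessary}
\end{equation}
At $(\theta,\epsilon)=(3.8,0.1)$ the left side exceeds $14.5$ and the right side is less than $13.9$. The logarithmic derivative with respect to $\ln\theta$ or $\ln\epsilon$ is $k+1/2>1$ on the left, and less than $1$ on the right. Thus $|P|<|Q|$, and $f\ne0$, whenever $\theta\ge3.8$ and $\epsilon\ge0.1$.

\subsubsection{Location of the Zeros}

It remains to treat $\theta\ge3.8$, $0<\epsilon\le0.1$. Here $r\equiv\sqrt{\epsilon/\theta}=k/2\theta\le0.163$. The moments obey $\theta m_1/m_0=\epsilon m_{-1}/m_0=\kappa/2$. The Bessel recurrence and $K_{l-1}\le K_l$ give $m_{l+1}/m_l\le r+l/\theta$ for $l\ge1$. With (\ref{bessel}) we obtain
\begin{equation}
\frac{m_0}{m_{-1}}\le0.163,\qquad\frac{m_1}{m_0}\le0.23,\qquad\frac{m_2}{m_1}\le0.427,\qquad\frac{m_3}{m_2}\le0.69 .
\end{equation}

Let $P_l$ be the integral $P$ with an extra factor $w^l$. The function $(1+iw)^{-1/2}$ has negative imaginary part, and real part at least $1-3w^2/8$. Hence ${\rm Im}\,P_l<0$ and
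\begin{equation}
{\rm Re}\,P\ge0.963\,m_0,\qquad{\rm Re}\,P_1\ge0.889\,m_1,\qquad
\Big|\frac P{m_0}-1\Big|\le0.115,\qquad\Big|\frac{P_{-1}}{m_{-1}}-1\Big|\le0.082 .
\label{Pest}
\end{equation}
For $Q$ we use $\psi'(0)=i-\epsilon$ and $|\psi''|\le2+4\epsilon+\epsilon^2\le2.41$. Taylor's theorem gives
\begin{equation}
\left|Q\sqrt{\frac\theta\pi}-1-\frac{i-\epsilon}{2\theta}\right|\le\frac{0.904}{\theta^2}.
\label{Qest}
\end{equation}
So $Q\sqrt{\theta/\pi}$ has real part at least $0.924$ and imaginary part in $(0,0.195)$. By (\ref{basic}), both $|\partial_\theta\ln Q|$ and $|\partial_\epsilon\ln Q|$ are at most $0.542/\theta$.

We may now write
\begin{equation}
f=e^{i(\pi/4-\theta)}Q\,(1+e^{X+iY}),\qquad X+iY=\ln\frac PQ+i\Big(\theta-\epsilon-\frac\pi4\Big).
\label{XY}
\end{equation}
The zeros of $f$ are the points where $X=0$ and $Y$ is an odd multiple of $\pi$. The estimates above give $0<-\arg P<0.12$ and $0<\arg Q<0.22$, so
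\begin{equation}
0<\theta-\pi/4-Y<0.44 .
\label{Yest}
\end{equation}

Define the logarithmic derivatives
\begin{equation}
a=-\theta\,\partial_\theta\ln\frac PQ=\theta\frac{P_1}P+\theta\,\partial_\theta\ln Q,\qquad
b=-\epsilon\,\partial_\epsilon\ln\frac PQ=\epsilon\frac{P_{-1}}P+\epsilon\,\partial_\epsilon\ln Q .
\end{equation}
From (\ref{Pest}) we have $a=O(1+k)$ and
\begin{equation}
\frac{|a|}\theta\le\frac{0.23}{0.963}+\frac{0.542}{3.8}<0.39,\qquad
\Big|\frac{2b}\kappa-1\Big|\le\frac{0.082+0.115}{0.963}+\frac{0.542\,r}\theta<0.23 .
\end{equation}
In particular ${\rm Re}\,b>0$, so $X$ decreases strictly with $\epsilon$. It tends to $+\infty$ as $\epsilon\to0$, because $m_0\to\infty$, and we have shown that it is negative at $\epsilon=0.1$. The set $X=0$ is therefore a single smooth curve $\epsilon(\theta)$, defined for all $\theta\ge3.8$.

On this curve $1.926\,K_0(k)\le|P|=|Q|\le\sqrt{\pi/3.8}$, so $K_0(k)<0.473$. Equation (\ref{bessel}) gives $K_0(0.9)>0.475$. Hence $k>0.9$ and $\kappa>1.29$. Since ${\rm Im}\,P_1$ and ${\rm Im}\,P$ have the same sign,
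\begin{equation}
{\rm Re}\,a\ge\theta\,\frac{{\rm Re}\,P_1\;{\rm Re}\,P}{m_0^2}-0.542\ge0.856\,\frac\kappa2-0.542>0 .
\end{equation}
Along the curve we then have
\begin{equation}
\frac{d\epsilon}{d\theta}=-\frac\epsilon\theta\,\frac{{\rm Re}\,a}{{\rm Re}\,b}<0,\qquad
\frac{dY}{d\theta}=1-\frac{d\epsilon}{d\theta}-\frac{{\rm Im}(ab^*)}{\theta\,{\rm Re}\,b}>1-0.39\times\frac{1.23}{0.77}>0 .
\end{equation}

By (\ref{Yest}), $Y$ starts in $(0,\pi)$ at $\theta=3.8$ and tends to infinity. It takes each value $(2n+1)\pi$, $n\ge0$, exactly once. These points $(\theta_n,\epsilon_n)$ are all the zeros of $f$, and they satisfy (\ref{quant}). The rates $\chi_n=1/2\epsilon_n$ exceed $5$ and increase strictly, so each carries just one pair $\pm E_n$. Finally, $\chi_0=2\theta_0/k_0^2<2\times4.37/0.81<11$.

\subsubsection{The Trapping Couplings}

Since $\Lambda$ is odd, the second of equations (\ref{poles}) holds at $\pm E_n$ exactly when
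\begin{equation}
D^2=D_n^2\equiv E_n/\Lambda(E_n).
\label{Dn}
\end{equation}
We must show that $\Lambda(E_n)>0$ for every $n$. We drop the index $n$, keep $\epsilon$ fixed, and let $\theta'=\epsilon E'^2=\theta+s$.

For $s\ge0$ we have $\epsilon(\theta')\le\epsilon$, and so $|P|\le|Q|$. This has two consequences. First, $|f|^2\le4\pi/\theta'$, or $j(E')\le4/\pi E'^2$, so the weight of $j$ outside $[-E,E]$ is at most $8/\pi E$. Second, $m_1\le0.24|P|\le0.24\sqrt{\pi/\theta}$. Equation (\ref{fbounds}) then gives $|\partial_\theta f|\le\sqrt{2\pi/\theta}$, and hence $|f|^2\le2\pi s^2/\theta$.

Using the evenness of $j$, and $dE'\le ds/2\epsilon E$ for $E'\ge E$, we find
\begin{align}
E\Lambda(E)&=\int\frac{E^2j(E')}{E^2-E'^2}\,dE'
\ge1-\frac8{\pi E}-\frac{\theta}{\pi^2E}\int_0^\infty|f(\theta+s,\epsilon)|^2\frac{ds}s\nonumber\\
&\ge1-\frac1{\pi E}\left[8+\int_0^12s\,ds+\int_1^\infty\frac{4\theta\,ds}{s(\theta+s)}\right]
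=1-\frac{9+4\ln(1+\theta)}{\pi E}.
\end{align}
Now $\pi E>\pi\sqrt{10\theta}$. At $\theta=3.8$ this exceeds $19$, while $9+4\ln(1+\theta)<16$, and the former grows faster with $\theta$. Thus $\Lambda(E_n)>0$. Equation (\ref{exact}) now gives (\ref{trap}), with $Z_n=2/[1+D_n^2M(E_n)]$.

\subsubsection{The Trapped Fraction}

Let $n\to\infty$, so that $\theta\sim2\pi n$. The condition $|P|=|Q|$ forces $k\to\infty$, while (\ref{necessary}) gives $k=O(\ln\theta)$. Therefore $P\sim2K_0(k)$ and $Q\sim\sqrt{\pi/\theta}$. Equating their moduli gives $e^{2k}\sim2\theta/k=E$, and so $k\sim\frac12\ln n$. The forms of $E_n=2\theta/k$ and $\chi_n=E_n/k$ in (\ref{large}) follow.

To evaluate $\Lambda$ and $M$ we write $E'=E+y$ and divide the integrals into three ranges.

(i) For $|y|\le\sqrt\chi$ we have $\theta'-\theta=ky+\epsilon y^2$. Equations (\ref{Qest}) and (\ref{XY}), with $a=O(k)$, give
\begin{equation}
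j(E+y)=\frac{1+O(\chi^{-1/2})}{\pi E^2}\,\left|1-e^{iky}+O(\epsilon|y|+\epsilon y^2)\right|^2 .
\end{equation}
We have $\int|1-e^{iky}|^2y^{-2}dy=2\pi k$, and the error term divided by $y$ has $L^2$ norm $O(\chi^{-1/4})$ on this range. The contribution to $E^2M$ is therefore $2k+o(1)$. Since $1/|y|\le\sqrt\chi/y^2$, the contribution to $E\Lambda$ is $O(\chi^{-1/2})$.

(ii) For $\sqrt\chi<|y|\le E/2$ we use $|f|\le2K_0(k+y/\chi)+2\sqrt{\pi/\theta}$. This gives $j=O(E^{-2})$ for $|y|\le\chi$, and $j=O(e^kE^{-2})=O(E^{-3/2})$ throughout. The contribution to $E^2M$ is $O(\chi^{-1/2}+E^{1/2}/\chi)$, and that to $E\Lambda$ is $O(E^{-1/2}\ln E)$.

(iii) For $|y|>E/2$ the factors $E/(E-E')$ and $E^2/(E-E')^2$ are bounded. We may replace $j$ by its limit (\ref{sigma}) with an error $O(\chi^{-1/4})$. As $\sigma$ is even, normalised and exponentially decaying, both contributions are $1+O(k^{-2})$.

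Altogether $E\Lambda=1+O(k^{-2})$ and $E^2M=2k+1+o(1)$. Hence $D_n^2=E_n^2[1+O(k^{-2})]$ and $1/Z_n=1+k+o(1)$, which completes the proof of (\ref{large}).

The limiting form of $Z_n$ is the bound-state weight $1/(1+\gamma\tau)$ of a giant atom with two coupling points and delay $\tau$ \cite{Guo}. Here the two points are separated in frequency, and the delay is $E_n/\chi_n$.

\subsection{Weak Coupling}
\label{weak}

For a resonant atom and any fixed chirp, equation (\ref{bound}) shows that the Markovian result has an error $O(D^2)$, uniformly in time.

A detuned atom can behave quite differently. The zeros of $j$ do not depend on $\delta$ or $D$. By equations (\ref{poles}) and (\ref{Dn}), population is trapped if and only if, for some $n$,
\begin{equation}
\chi=\chi_n\quad\text{and}\quad\delta=\pm E_n\left(1-D^2/D_n^2\right).
\end{equation}
For $D\ne D_n$ there is then a single bound state, and $|c(t)|^2\to[1+D^2M(E_n)]^{-2}$. This limit tends to one as $D\to0$. A suitable chirp therefore keeps a weakly coupled, detuned atom almost fully excited for all time, although the same atom would decay completely in the static Lorentzian reservoir.

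\section{Conclusion}
\label{conclusion}

A linearly chirped reservoir is equivalent to a static one whose coupling amplitude is the Fresnel transform of the original. At strong coupling, chirps of order $\gamma D$ empty the atom in a time of order $1/D$. Much faster chirps give exponential decay at the rate (\ref{law}), which joins the rate of Linington and Garraway at $\chi\sim(\gamma^2D^4)^{1/3}$. Permanent trapping occurs at the zeros of the Fresnel transform, which are wave dislocations in the sense of Nye and Berry \cite{NB}.

The lowest zero offers an explanation of the stable oscillations in Ref.~\cite{LG}. Keeping only the leading terms of $P$ and $Q$ gives $\theta_0\approx5\pi/4$ and $K_0(k_0)\approx1/\sqrt5$, so $k_0\approx0.96$. Using also the large-$n$ forms of $D_n$ and $Z_n$, we estimate
\begin{equation}
\chi_0\approx8.6\gamma^2,\qquad D_0\approx E_0\approx8.2\gamma,\qquad Z_0\approx0.5 .
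\end{equation}
These values are leading-order estimates, unlike the bounds of section \ref{trapping}. The published simulation used $\chi=8.4\gamma^2$ and $D=8\gamma$. About half of its population escaped, and its period of $0.38/\gamma$ agrees with $\pi/E_0$. The double cavity proposed in Ref.~\cite{LG} has $\gamma/2\pi=4.1$~MHz and $D\approx8.3\gamma$, close to this point. With its 1~cm outer cavity, the chirp $\chi_0$ would need a mirror speed of about $2.6$~cm\,s$^{-1}$.

Our results concern the idealised model, with real positive couplings and a chirp that continues indefinitely. The expansion parameter behind (\ref{law}) is logarithmic, so at moderate $D/\gamma$ the exact formula (\ref{exact}) should be used. We have found the scale of the optimal chirp, but not its numerical prefactor.

\begin{thebibliography}{99}
\bibitem{Purcell} E. M. Purcell, Phys. Rev. \textbf{69}, 681 (1946).
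\bibitem{KK} A. G. Kofman and G. Kurizki, Phys. Rev. Lett. \textbf{87}, 270405 (2001).
\bibitem{LG} I. E. Linington and B. M. Garraway, \emph{Control of atomic decay rates via manipulation of reservoir mode frequencies}, J. Phys. B \textbf{39}, 3383 (2006); arXiv:0801.2576.
\bibitem{LG2} I. E. Linington and B. M. Garraway, \emph{Dissipation control in cavity QED with oscillating mode-structures}, arXiv:0802.1199.
\bibitem{FF} K. O. Friedrichs, Commun. Pure Appl. Math. \textbf{1}, 361 (1948); U. Fano, Phys. Rev. \textbf{124}, 1866 (1961).
\bibitem{CJN} H. D. Cornean, A. Jensen and G. Nenciu, \emph{Metastable states when the Fermi Golden Rule constant vanishes}, arXiv:1311.7502.
\bibitem{Longhi} S. Longhi, \emph{Bound states in the continuum in a single-level Fano-Anderson model}, arXiv:quant-ph/0612152.
\bibitem{Guo} L. Guo, A. F. Kockum, F. Marquardt and G. Johansson, \emph{Oscillating bound states for a giant atom}, arXiv:1911.13028.
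\bibitem{HR} I. Herbst and J. Rama, \emph{Instability of pre-existing resonances under a small constant electric field}, arXiv:1310.4745.
\bibitem{DB} D. De Bernardis, F. Piccioli, P. Rabl and I. Carusotto, \emph{Chiral quantum optics in the bulk of photonic quantum Hall systems}, arXiv:2302.14863.
\bibitem{Pinto} M. A. Pinto, G. L. Sferrazza, D. De Bernardis and F. Ciccarello, \emph{Non-Markovian dynamics of a qubit due to accelerated light in a lattice}, arXiv:2503.19021.
\bibitem{AH} J. E. Avron and I. W. Herbst, Commun. Math. Phys. \textbf{52}, 239 (1977).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, section 6.8; see chapter 10 for the Bessel identities used here.
\bibitem{NB} J. F. Nye and M. V. Berry, Proc. R. Soc. Lond. A \textbf{336}, 165 (1974).
\end{thebibliography}

\end{document}
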